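\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\DeclareMathOperator{\Ray}{Ray}
\DeclareMathOperator{\sys}{sys}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\K{\mathbb K}
\def\cH{\mathcal H}
\def\tH{\mathsf H}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The Otal--Rosas bound for pseudo-Laplacians]{A short proof of the Otal--Rosas bound for pseudo-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballmann, Mondal, and Polymerakis showed that a pseudo-Laplacian of a hyperbolic surface $S$ with cusps has at most $|\chi(S)|$ eigenvalues up to an analytic systole, which exceeds $1/4$. We give a short proof, in which the Borsuk--Ulam theorem is applied to one explicit map, built from the twisted homology of superlevel sets. We also obtain an explicit lower bound for the analytic systole.
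\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue of the Laplacian $\Delta$ of a hyperbolic surface $S$ is called \emph{small} if it does not exceed $1/4$, the bottom of the spectrum of the hyperbolic plane $\H$. Building on work of S\'evennec \cite{Se} and Otal \cite{Ot}, Otal and Rosas \cite{OR} proved that there are at most $|\chi(S)|$ small eigenvalues if the area $|S|$ is finite. Ballmann, Matthiesen, and Mondal \cite{BMM1,BMM2} extended this to complete Riemannian surfaces of finite type, with the \emph{analytic systole} in place of $1/4$. Recently, Ballmann, Mondal, and Polymerakis \cite{BMP} obtained the analogous bound for the pseudo-Laplacians of Lax and Phillips \cite{LP} and Colin de Verdi\`ere \cite{CV}. Their result is the subject of this article.

Throughout, $S$ is a complete, connected, non-compact hyperbolic surface of finite area, orientable or not. Fix disjoint closed cusps
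\[
 C_{i,b_i}=\R/\Z\times[b_i,\infty),\qquad 1\le i\le n,
\]
one for each end, with metric $(dx^2+dy^2)/y^2$. For $y\ge b_i$, write $H_{i,y}$ for the horocycle at height $y$ and $C_{i,y}$ for the closed cusp bounded by it. Let $a=(a_1,\dots,a_n)$ satisfy $a>b$, meaning $a_i>b_i$ for all $i$, and put
\[
 H_a=\bigcup\nolimits_iH_{i,a_i},\qquad C_a=\bigcup\nolimits_iC_{i,a_i},\qquad S_a=S\setminus\mathring C_a .
\]
Let $\cH_a\subseteq H^1(S)$ be the space of functions with mean zero on the horocycles in $C_a$. The \emph{pseudo-Laplacian} $\Delta_a$ is the self-adjoint operator of the form $\int|\nabla u|^2$ with domain $\cH_a$. Thus a non-zero $g\in\cH_a$ is a $\lambda$-eigenfunction of $\Delta_a$ if and only if
\begin{align}\label{weak}
 \int_S\la\nabla g,\nabla v\ra=\lambda\int_S gv\qquad\text{for all $v\in\cH_a$.}
\end{align}

Call a compact smooth subsurface $\Omega\subseteq S$ \emph{admissible} if it is a disc, a M\"obius band, or an annulus, with one restriction. If $\Omega$ is an annulus whose boundary circles are freely homotopic to a horocycle, then every horocycle in $C_a$ which meets $\mathring\Omega$ has to meet $\partial\Omega$ at least twice. The analytic systole of \cite{BMP} is
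\[
 \Lambda_a(S)=\inf\{\lambda_0(\Omega)\mid \text{$\Omega$ admissible}\},
\]
where $\lambda_0$ denotes the first Dirichlet eigenvalue. We prove both main results of \cite{BMP}. The first of them, $\Lambda_a(S)>1/4$, comes out in a quantitative form. Here $\sys(S)>0$ is the length of a shortest closed geodesic.

\begin{theo}\label{thmA}
For any $a>b$, and with $\ell=\min\{1,\sys(S),1/a_1,\dots,1/a_n\}$,
\[
 \Lambda_a(S)\ge\frac14+\frac{\ell^2}{9|S|^2}.
\]
\end{theo}

\begin{theo}[Ballmann--Mondal--Polymerakis]\label{thmB}
For any $a>b$, the number of eigenvalues of $\Delta_a$ in $[0,\Lambda_a(S)]$, counted with multiplicity, is at most $|\chi(S)|$.
\end{theo}

The proof of Theorem \ref{thmB} in \cite{BMP} describes eigenfunctions by truncated Eisenstein series, studies the nodal sets of their linear combinations, and then adapts \cite[Section 4]{BMM2}. There, as in \cite{OR}, one turns nodal domains, or approximations of them, into incompressible subsurfaces, controls their isotopy classes as the function varies, and applies a lemma of S\'evennec to a partition of a sphere of functions.

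We replace this machinery by a statement about arbitrary continuous functions, Theorem \ref{thmtop}. Its proof uses homology with coefficients in a flat quaternionic line bundle. In this theory the first homology of $S$ has dimension exactly $|\chi(S)|$, and circles contribute nothing to it. One Mayer--Vietoris sequence then takes the place of the isotopy arguments, and one integral takes the place of the partition.

There is also a point specific to $\Delta_a$, which is not discussed in \cite{BMP}. Filling the holes of a nodal domain might produce an annulus which contains an entire horocycle of $C_a$ in its interior, and such an annulus is not admissible. We rule this out by a linear change of the functions in the cusps (Lemma \ref{lemmod}).

The plan of combining the Borsuk--Ulam theorem with the homology of $\{f>0\}$ and $\{f<0\}$ is due to S\'evennec \cite{Se}, who worked with untwisted coefficients. Its use for sums of eigenfunctions, together with the filling of holes, is due to Otal and Rosas \cite{OR}. Our coefficients are an elementary substitute for $L^2$-homology \cite{Lu}. The continuity of our map is the interleaving argument of persistent homology \cite{CEH}, and the moment curve is a standard tool in this context \cite{Ma}. Wirtinger's inequality along horocycles and the enlargement of domains in the case of equality both appear in \cite[Section 5]{BMP}. For closed surfaces, estimates in the spirit of Theorem \ref{thmA} go back to Mondal \cite{Mo}.

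\subsection{Structure of the article}
Section \ref{secpre} collects some elementary analysis, and Section \ref{sectop} contains all the topology. In Section \ref{secsys}, we prove Theorem \ref{thmA} and an estimate in the cusps. Theorem \ref{thmB} is proved in Section \ref{secmain}, without use of Theorem \ref{thmA}.

\section{Preliminaries}\label{secpre}

All functions are real valued, $\|\cdot\|$ is the $L^2$-norm, and $\Ray(u)=\|\nabla u\|^2/\|u\|^2$. We abbreviate $N=|\chi(S)|\ge1$ and $\Lambda=\Lambda_a(S)$, and set
\[
 Q(u,v)=\int_S\big(\la\nabla u,\nabla v\ra-\Lambda uv\big),\qquad Q(u)=Q(u,u).
\]
By the definition of $\Lambda$, we have $Q\ge0$ on $H^1_0(\mathring\Omega)$ for admissible $\Omega$.

Let $f\in H^1(S)$ be continuous and $f^\pm=\max\{\pm f,0\}$. Then
\begin{align}\label{parts}
 f^\pm\in H^1_0(\{\pm f>0\})\quad\text{and}\quad Q(f)=Q(f^+)+Q(f^-).
\end{align}
Indeed, $f^+$ is an $H^1$-limit of products of the functions $(f-\ve)^+$ with cut-off functions, and these products have compact support in $\{f>0\}$.

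\emph{Wirtinger's inequality} says that $\int(u')^2\ge\pi^2m^{-2}\int u^2$ for $H^1$-functions which vanish at both ends of an interval of length $m$. It applies in particular to functions with a zero on a circle of length $m$.

On $C_{i,b_i}$, we write $u=[u]+u^\perp$, where $[u](y)=\int_0^1u(x,y)\,dx$. This decomposition is orthogonal for both $\int uv$ and $\int\la\nabla u,\nabla v\ra$.

\begin{lem}\label{lemreg}
A $\lambda$-eigenfunction $g$ of $\Delta_a$ is continuous on $S$. It is a smooth solution of $\Delta g=\lambda g$ on $\mathring S_a$, and $g|_{H_a}$ is smooth.
\end{lem}

\begin{proof}
Since $C^\infty_c(\mathring S_a)\subseteq\cH_a$, the claim on $\mathring S_a$ follows from \eqref{weak} and elliptic regularity. If $v\in C_c^\infty(\mathring C_{i,b_i})$, then $v^\perp\in\cH_a$. Testing \eqref{weak} with $v^\perp$ shows that $g^\perp$ solves $\Delta g^\perp=\lambda g^\perp$ weakly on $\mathring C_{i,b_i}$, so it is smooth there. Finally, $[g]$ is locally an $H^1$-function of one variable, hence continuous, and it vanishes at $a_i$.
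\end{proof}

\section{Topology of superlevel sets}\label{sectop}

Let $\K$ be the skew field of quaternions. The group $\pi_1(S)$ is free of finite rank, and $\mathrm{SO}(3)$ contains free groups of every finite rank \cite[Chapter 2]{Wa}. Lifting free generators to unit quaternions, we get an \emph{injective} homomorphism $\rho\colon\pi_1(S)\to\K^\times$. Acting by left multiplication, it defines a local system of one-dimensional right $\K$-vector spaces on $S$.

For $X\subseteq S$, let $\tH_k(X)$ be the singular homology of $X$ with these local coefficients \cite[Section 3.H]{Ha}. Dimensions of homology spaces are taken over $\K$. Set
\[
 W(X)=\text{image of }\tH_1(X)\to\tH_1(S).
\]
Then $W(X)$ increases with $X$, and each of its elements comes from a compact subset of $X$.

Suppose that $X$ is an essential circle, or a connected subsurface which contains an essential loop and is homotopy equivalent to a finite graph. Here \emph{essential} means not null-homotopic in $S$. Then $\tH_k(X)=0$ for $k\ge2$. Also $\tH_0(X)=0$, because $\rho(\gamma)-1$ is invertible for $\gamma\ne1$. Therefore
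\begin{align}\label{euler}
 \dim\tH_1(X)=-\chi(X).
\end{align}
In particular, $\dim\tH_1(S)=N$, and $\tH_1$ of an essential circle is zero. An inessential embedded circle bounds a disc in $S$ \cite[Theorem 1.7]{Ep}. Hence $W(c)=0$ for \emph{every} embedded circle $c$.

\begin{lem}\label{lemW}
\begin{enumerate}
\item If $U,U'\subseteq S$ are open and disjoint, then $W(U)\cap W(U')=0$.
\item Let $F\subseteq S$ be a compact connected smooth subsurface with $W(F)=0$. Then $F$ lies in a smooth closed disc, or in an annulus or M\"obius band whose boundary circles are essential and belong to $\partial F$.
\end{enumerate}
\end{lem}

\begin{proof}
For any compact smooth subsurface $F$, we have the exact Mayer--Vietoris sequence
\begin{align}\label{MV}
 \tH_1(\partial F)\to\tH_1(F)\oplus\tH_1(S\setminus\mathring F)\to\tH_1(S).
\end{align}
It gives $W(F)\cap W(S\setminus\mathring F)\subseteq W(\partial F)=0$. Every element of $W(U)$ lies in $W(F)$ for some such $F\subseteq U$, and $U'\subseteq S\setminus\mathring F$. This proves (1).

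As for (2), each inessential circle of $\partial F$ bounds a disc. If one of these discs contains $F$, we are done. Otherwise they are closures of components of $S\setminus F$, and we add them to $F$. The resulting compact surface $F'$ has non-empty boundary, consisting of essential circles of $\partial F$. Since we attached $2$-cells, $\tH_1(F)\to\tH_1(F')$ is onto, and so $W(F')=0$. Since $\tH_1(\partial F')=0$, the sequence \eqref{MV} for $F'$ shows that $\tH_1(F')\to\tH_1(S)$ is injective. Thus $\tH_1(F')=0$, and $\chi(F')=0$ by \eqref{euler}.
\end{proof}

\begin{thm}\label{thmtop}
Any vector space $V$ of continuous functions on $S$ of dimension $N+1$ contains an $f\ne0$ with $W(\{f>0\})=W(\{f<0\})=0$.
\end{thm}

\begin{proof}
Dividing all functions by $1+\sum|f_j|$, where $(f_j)$ is a basis of $V$, we may assume that they are bounded. The set of subspaces of $\tH_1(S)$ has at most the cardinality of $\R$. Choose an injection $s$ of this set into $[0,1]$ with $s(0)=0$, and put
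\[
 e(W)=\big(s(W),s(W)^2,\dots,s(W)^N\big)\in\R^N.
\]
By Vandermonde's determinant, the vectors $e(W)$ of at most $N$ distinct non-zero subspaces are linearly independent.

For $f\in V$ and $t>0$, let $W_f(t)=W(\{f>t\})$. This subspace decreases with $t$ and is zero for large $t$. Hence $W_f$ is a step function with at most $N$ jumps, and we may define
\[
 \Phi\colon V\to\R^N,\qquad \Phi(f)=\int_0^\infty e(W_f(t))\,dt .
\]
If $\sup|f-g|\le\delta$, then
\[
 W_f(t+\delta)\subseteq W_g(t)\subseteq W_f(t-\delta)\qquad\text{for $t>\delta$.}
\]
Thus $W_g(t)=W_f(t)$ unless $t$ is within distance $\delta$ of $0$ or of a jump of $W_f$. These $t$ form a set of measure at most $(2N+1)\delta$, and $e$ is bounded. Therefore $\Phi$ is continuous.

By the Borsuk--Ulam theorem, a continuous map from the $N$-sphere to $\R^N$ identifies a pair of antipodal points. So there is an $f\ne0$ in $V$ with $\Phi(f)=\Phi(-f)$. Let $W_\pm=W(\{\pm f>0\})$. The non-zero values of $W_{\pm f}$ form a chain of subspaces of $W_\pm$, so there are at most $\dim W_\pm$ of them. Since $W_+\cap W_-=0$ by Lemma \ref{lemW}, the two chains have no common member and have at most $N$ members in total. By linear independence, $\Phi(f)=\Phi(-f)$ forces each member to be taken only on a set of $t$ of measure zero. On the other hand, $W_\pm$ is spanned by finitely many cycles with compact support in $\{\pm f>0\}$, so that $W_{\pm f}(t)=W_\pm$ for all small $t$. Hence $W_\pm=0$.
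\end{proof}

\section{Analytic systoles}\label{secsys}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Omega$ be admissible and $u\in C^\infty_c(\mathring\Omega)$ be non-zero. If $\Omega$ is a M\"obius band, we pass to its orientable double cover, which does not change $\Ray(u)$. Now $\Omega$ has area at most $2|S|$ and lifts isometrically to $X=\la\gamma\ra\backslash\H$, where $\gamma$ is the identity, a hyperbolic translation of length $L\ge\sys(S)$, or the generator of the group of a cusp $C_{i,b_i}$. The metric of $X$ is $dt^2+w(t)^2d\theta^2$ with $t\in\R$ and, respectively,
\[
 w=e^{-t},\ \theta\in\R;\qquad w=\cosh t,\ \theta\in\R/L\Z;\qquad w=e^{-t},\ \theta\in\R/\Z .
\]
We view $u$ as a function on $X$, normalized by $\|u\|=1$.

Let $c_t$ be the level curve of $t$, and let $m(t)$ be the length of $c_t\cap\{u\ne0\}$. Since $\int m\,dt\le2|S|$, the set $T=\{t\mid m(t)\ge\ell\}$ has measure at most $2|S|/\ell$. For $t\notin T$, the function $u$ has a zero on $c_t$. For otherwise $c_t$ would be a closed curve in $\mathring\Omega$ of length less than $\ell$. This is impossible in the first two cases. In the third, $c_t$ would be a horocycle of height $e^t>a_i$, contrary to admissibility. Hence Wirtinger's inequality on the arcs of $c_t\cap\{u\ne0\}$ gives
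\[
 \int_{c_t}w^{-2}u_\theta^2\ge\frac{\pi^2}{\ell^2}\,\mu(t)\quad\text{for $t\notin T$,}\qquad\text{where }\mu(t)=\int_{c_t}u^2 .
\]

Put $h=\sqrt w$ and $v=hu$, so that $\mu(t)=\int v^2\,d\theta$. The quotient $h''/h$ equals $\frac14$ or $\frac12-\frac14\tanh^2t$, and so it is at least $\frac14$. Integration by parts gives
\[
 \int_Xu_t^2=\iint\Big(v_t^2+\frac{h''}{h}v^2\Big)d\theta\,dt\ge\iint v_t^2\,d\theta\,dt+\frac14 .
\]
Therefore $q=\Ray(u)-1/4$ satisfies
\[
 q\ge\iint v_t^2\,d\theta\,dt+\frac{\pi^2}{\ell^2}\int_{\R\setminus T}\mu\,dt .
\]
By the Cauchy--Schwarz inequality, $\sup\mu\le\frac12\int|\mu'|\le\iint|vv_t|\le\sqrt q$. Hence
\[
 1=\int_{\R\setminus T}\mu\,dt+\int_T\mu\,dt\le\frac{\ell^2q}{\pi^2}+\frac{2|S|\sqrt q}{\ell}.
\]
As $\ell\le1$ and $|S|\ge2\pi$, this is impossible for $\sqrt q<\ell/(3|S|)$.
\end{proof}

The next estimate only uses that discs are admissible.

\begin{lem}\label{lemcusp}
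Suppose that $u\in H^1(S)$ vanishes outside $C_{i,a_i}$ and has a zero on $H_{i,y}$ for almost every $y>a_i$. Then $Q(u)\ge\pi^2(a_i^2-b_i^2)\|u\|^2$.
\end{lem}

\begin{proof}
Let $\kappa=b_i/a_i<1$ and $\psi\in C^\infty_c(a_i,\infty)$. The function $\sin(\pi x)\psi(y/\kappa)$ belongs to $H^1_0$ of the open set $(0,1)\times(b_i,\infty)\subseteq S$, which is an increasing union of smooth closed discs. Hence $Q$ is non-negative on this function. After a change of variable, this reads
\[
 \int\Big(\psi'^2-\Lambda\frac{\psi^2}{y^2}\Big)dy\ge-\pi^2\kappa^2\int\psi^2\,dy .
\]
By density, the same holds for $\psi\in H^1_0(a_i,\infty)$.

Wirtinger's inequality gives $\pi^2\iint u^2\,dx\,dy\le\iint u_x^2\,dx\,dy<\infty$. Thus we may take $\psi=u(x,\cdot)$ for almost every $x$, and we get
\[
 Q(u)=\iint\Big(u_x^2+u_y^2-\Lambda\frac{u^2}{y^2}\Big)dx\,dy\ge\pi^2(1-\kappa^2)\iint u^2\,dx\,dy .
\]
The last integral is at least $a_i^2\|u\|^2$.
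\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secmain}

Say that an open set $U\subseteq S$ is \emph{elementary} if $W(U)=0$ and $U\cap C_a$ contains no essential smooth circle.

\begin{lem}\label{lemel}
If $U$ is elementary, then $Q\ge0$ on $H^1_0(U)$.
\end{lem}

\begin{proof}
It suffices to consider smooth functions supported in the interior of a compact smooth subsurface $F\subseteq U$, and we may assume that $F$ is connected. We show that the surface $F'\supseteq F$ provided by Lemma \ref{lemW}(2) is admissible. Only the case of an annulus needs an argument.

Suppose that $F'$ contains a horocycle $H_{i,y}$ with $y\ge a_i$. Then the component of $S\setminus F'$ which contains the $i$-th end lies in $C_{i,y}$. Its boundary contains a circle of $\partial F'$. This circle is essential and lies in $U\cap C_a$, a contradiction. Thus a horocycle in $C_a$ which meets the interior of $F'$ also meets $S\setminus F'$, and so it meets $\partial F'$ at least twice.
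\end{proof}

\subsection{Modifying functions in the cusps}
Assume that Theorem \ref{thmB} fails. Let $E$ be the span of $N+1$ orthonormal eigenfunctions of $\Delta_a$ with eigenvalues at most $\Lambda$. Then $Q(g)\le0$ for $g\in E$, with equality only if $\Delta_ag=\Lambda g$.

Let $\cH_a^0=\{u\in\cH_a\mid u=0\text{ on }S_a\}$, a closed subspace of $H^1(S)$. Functions with mean zero on a circle have a zero there. So Lemma \ref{lemcusp} shows that $Q$ dominates a positive multiple of $\|u\|^2$ on $\cH_a^0$, and hence also of $\|\nabla u\|^2=Q(u)+\Lambda\|u\|^2$. By the Riesz representation theorem, there is a linear map $P\colon E\to\cH_a^0$ with
\[
 Q(g-Pg,v)=0\qquad\text{for all $g\in E$ and $v\in\cH_a^0$.}
\]

\begin{lem}\label{lemmod}
Let $g\in E$ be non-zero and $f=g-Pg$. Then
\begin{enumerate}
\item $f$ is continuous on $S$, and $f|_{S_a}=g|_{S_a}$ is not identically zero;
\item $Q(f)\le Q(g)\le0$;
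\item $f$ has a zero on each essential smooth circle in $C_a$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q(g)=Q(f)+Q(Pg)$ and $Q(Pg)\ge0$, which gives (2). Since $Q$ is positive definite on $\cH_a^0$ and $Q(g)\le0$, the function $g$ does not vanish identically on $S_a$.

If $v\in H^1(S)$ vanishes on $S_a$, then $v^\perp\in\cH_a^0$. As $[f]=0$ on $C_a$, we get
\begin{align}\label{harm}
 Q(f,v)=Q(f,v^\perp)=0 .
\end{align}
Thus $f$ solves $\Delta f=\Lambda f$ on $\mathring C_a$, with boundary values $g|_{H_a}$. These are smooth by Lemma \ref{lemreg}. By elliptic regularity, $f$ is analytic on $\mathring C_a$ and smooth on $C_a$ up to the boundary. Since $g$ is continuous, (1) follows.

For (3), suppose that $f>0$, say, on an essential circle $c\subseteq C_{i,a_i}$. Then $c$ cuts off a neighborhood $D\subseteq C_{i,a_i}$ of the $i$-th end. Let $u=f^-$ on $D$ and $u=0$ elsewhere. Since $f^-$ vanishes near $c$, we have $u\in H^1(S)$. Like $f$, the function $u$ has a zero on every horocycle in $C_{i,a_i}$. By \eqref{harm}, $Q(u)=-Q(f,u)=0$, and so $u=0$ by Lemma \ref{lemcusp}. Thus $f\ge0$ on $D$. Having mean zero, $f$ vanishes on all horocycles contained in $D$. By analyticity, it vanishes on $C_{i,a_i}$, which contradicts $f>0$ on $c$.
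\end{proof}

\subsection{End of the proof}
By Lemma \ref{lemmod}(1), $V=\{g-Pg\mid g\in E\}$ is a space of continuous functions of dimension $N+1$. Let $f=g-Pg\ne0$ be the function given by Theorem \ref{thmtop}. By Lemma \ref{lemmod}(3), both sets $U_\pm=\{\pm f>0\}$ are elementary. Hence $Q(f^\pm)\ge0$, by \eqref{parts} and Lemma \ref{lemel}, and
\[
 0\le Q(f^+)+Q(f^-)=Q(f)\le Q(g)\le0 .
\]
Therefore $Q(f^\pm)=0$ and $\Delta_ag=\Lambda g$. It remains to exclude this case of equality.

On the connected set $\mathring S_a$, the function $f=g$ is a smooth solution of $\Delta f=\Lambda f$ which is not identically zero. After a change of sign, $U_+$ meets $\mathring S_a$. It does not contain $\mathring S_a$, since $W(\mathring S_a)=\tH_1(S)\ne0$. Hence there is a small round open ball in $U_+\cap\mathring S_a$ whose boundary contains a zero $p\in\mathring S_a$ of $f$. On this ball, $f$ is positive and superharmonic. By Hopf's boundary point lemma \cite[Lemma 3.4]{GT}, $\nabla f(p)\ne0$.

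Choose an open disc $B\subseteq\mathring S_a$ about $p$ such that $B\cap U_+$ is a half-disc, and let $U=U_+\cup B$. By excision, $\tH_1(U,U_+)=\tH_1(B,B\cap U_+)=0$, and so $W(U)=W(U_+)=0$. Moreover, $U\cap C_a=U_+\cap C_a$. Thus $U$ is elementary, and $Q\ge0$ on $H^1_0(U)$.

Since $f^+\in H^1_0(U)$ and $Q(f^+)=0$, we conclude that $Q(f^+,v)=0$ for all $v\in H^1_0(U)$. By elliptic regularity, $f^+$ is smooth on $B$. But $f^+$ is not differentiable at $p$, because $f(p)=0$ and $\nabla f(p)\ne0$. This contradiction proves Theorem \ref{thmB}. \qed

\begin{thebibliography}{BMM2}

\bibitem[BMM1]{BMM1} W. Ballmann, H. Matthiesen, and S. Mondal, \emph{Small eigenvalues of closed surfaces}. J. Differential Geom. \textbf{103} (2016), 1--13.

\bibitem[BMM2]{BMM2} W. Ballmann, H. Matthiesen, and S. Mondal, \emph{Small eigenvalues of surfaces of finite type}. Compos. Math. \textbf{153} (2017), 1747--1768.

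\bibitem[BMP]{BMP} W. Ballmann, S. Mondal, and P. Polymerakis, \emph{Small eigenvalues of pseudo-Laplacians}. Preprint (2025), arXiv:2512.19248.

\bibitem[CEH]{CEH} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, \emph{Stability of persistence diagrams}. Discrete Comput. Geom. \textbf{37} (2007), 103--120.

\bibitem[CV]{CV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}. Ann. Inst. Fourier \textbf{33} (1983), no.~2, 87--113.

\bibitem[Ep]{Ep} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}. Acta Math. \textbf{115} (1966), 83--107.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}. Second edition, Springer, 1983.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic topology}. Cambridge University Press, 2002.

\bibitem[LP]{LP} P. D. Lax and R. S. Phillips, \emph{Scattering theory for automorphic functions}. Ann. of Math. Studies 87, Princeton University Press, 1976.

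\bibitem[L\"u]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem[Ma]{Ma} J. Matou\v sek, \emph{Using the Borsuk--Ulam theorem}. Springer, 2003.

\bibitem[Mo]{Mo} S. Mondal, \emph{Systole and $\lambda_{2g-2}$ of closed hyperbolic surfaces of genus $g$}. Enseign. Math. \textbf{60} (2014), 3--24.

\bibitem[Ot]{Ot} J.-P. Otal, \emph{Three topological properties of small eigenfunctions on hyperbolic surfaces}. In: Geometry and dynamics of groups and spaces, Progr. Math. 265, Birkh\"auser, 2008, 685--695.

\bibitem[OR]{OR} J.-P. Otal and E. Rosas, \emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}. Duke Math. J. \textbf{150} (2009), 101--115.

\bibitem[S\'e]{Se} B. S\'evennec, \emph{Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces}. Math. Ann. \textbf{324} (2002), 195--211.

\bibitem[Wa]{Wa} S. Wagon, \emph{The Banach--Tarski paradox}. Cambridge University Press, 1985.

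\end{thebibliography}

\end{document}
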